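\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ZZ}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[Orbit algebras and derived equivalence]{Orbit algebras of repetitive categories are not closed under derived equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over every field we construct a symmetric algebra which is derived equivalent to the trivial extension of a triangular algebra, but is not socle equivalent to any orbit algebra of a repetitive category. The proof rests on a numerical criterion which decides, for a large class of tame symmetric algebras, which of them are orbit algebras.
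\end{abstract}

\maketitle

\section{Introduction and the main results}

Throughout, $K$ is a field. Unless otherwise stated, algebras are finite-dimensional over $K$, basic and connected. Modules are finite-dimensional right modules, and $D=\Hom_K(-,K)$. An algebra is \emph{triangular} if its quiver has no oriented cycle. Self-injective algebras $A$ and $A'$ are \emph{socle equivalent} if $A/\soc A\cong A'/\soc A'$. An \emph{orbit algebra} is an algebra $\widehat B/G$, where $\widehat B$ is the repetitive category of an arbitrary algebra $B$ and $G$ is an arbitrary admissible group of automorphisms of $\widehat B$.

Much of the structure theory of self-injective algebras consists in showing that a given algebra is socle equivalent to an orbit algebra. Skowro\'nski and Yamagata \cite{SY18} used hereditary stable slices to recognize the algebras socle equivalent to $\widehat B/(\varphi\nu_{\widehat B})$, with $B$ tilted and $\varphi$ positive. As they point out, this class is invariant under stable and derived equivalences (see also \cite{PX,SY98}). There are analogous invariance theorems for quasitilted algebras \cite{KSY}. Brauer graph algebras, which are orbit algebras as well, are closed under derived equivalence \cite{AZ} and under stable equivalence of Morita type \cite{CLLX}. Further, derived equivalent algebras have derived equivalent trivial extensions \cite{R89}. One may therefore ask whether the invariance holds for the orbit algebras of all algebras of finite global dimension.

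Our main result shows that it does not, even for triangular $B$ and in tame representation type.

\begin{theorem}\label{th:main}
For every field $K$ there is a triangular algebra $B$ with the following properties.
\begin{enumerate}[\upshape (i)]
\item For some strictly positive automorphism $\varphi$, the algebra $\widehat B/(\varphi)$ is derived equivalent to a symmetric algebra $H$ with four simple modules which is not socle equivalent to any orbit algebra.
\item For every $r\geq 1$, the $r$-fold trivial extension $\widehat B/(\nu_{\widehat B}^r)$ is derived equivalent to a self-injective algebra $A_r$ which is not socle equivalent to any orbit algebra.
\end{enumerate}
If $K$ is algebraically closed, then $H$ and all $A_r$ are tame.
\end{theorem}

In particular, trivial extension algebras are not closed under derived equivalence. Derived equivalent self-injective algebras are stably equivalent of Morita type \cite{R91}. Hence the stable category does not determine whether an algebra is socle equivalent to an orbit algebra.

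The algebra $H$ is one of the hybrid algebras of Erdmann and Skowro\'nski \cite{ESh}. These are tame symmetric algebras which include the Brauer graph algebras and the weighted surface algebras \cite{ESw}. Closely related algebras were introduced by Ladkani \cite{L} and Demonet \cite{De}. A hybrid algebra is given by a Brauer graph, with vertex set $V$ and multiplicities $m_v$, together with scalars and a set $\cT$ of faces $t$ of length $|t|\in\{1,3\}$. We recall the definition in Section~\ref{sec:hybrid}. \emph{We always assume that $m_v$ times the valency of $v$ is at least $4$, for every $v\in V$.} For $\cU\subseteq\cT$, let $V(\cU)$ be the set of vertices lying on a face in $\cU$.

\begin{theorem}\label{th:crit}
For a hybrid algebra $H$ the following conditions are equivalent.
\begin{enumerate}[\upshape (i)]
\item $H$ is socle equivalent to an orbit algebra.
\item $H\cong\widehat B/(\varphi)$ for an algebra $B$ and a strictly positive automorphism $\varphi$.
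\item Every subset $\cU\subseteq\cT$ satisfies
\begin{equation}\label{eq:hall}
\sum_{t\in\cU}\frac{|t|}{3}\ \leq\ \sum_{v\in V(\cU)}\frac1{m_v}.
\end{equation}
\end{enumerate}
If \eqref{eq:hall} is strict for all non-empty $\cU$, then $B$ can be chosen triangular. If all $m_v=1$ and all $|t|=3$, then the conditions hold if and only if $H$ is a trivial extension algebra.
\end{theorem}

In the algebra of Theorem~\ref{th:main}(i) there is one triangle, whose corners have multiplicities $2,3,7$. The derived equivalence is the one attached to the flip which replaces them by $2,3,5$. So the inequalities \eqref{eq:hall} are not derived invariants. A single global inequality does remain an obstruction.

\begin{theorem}\label{th:stable}
Let $K$ be algebraically closed. If a hybrid algebra is stably equivalent of Morita type to an orbit algebra, then
\[
\sum_{t\in\cT}\frac{|t|}{3}\ \leq\ \sum_{v\in V}\frac1{m_v}.
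\]
In particular, if all faces belong to $\cT$, as for weighted surface algebras, then there is no such equivalence.
\end{theorem}

The link between trivial extensions, cuts and gradings is well known; see \cite{FP,C,Sch}. The last of these papers contains the case $\cT=\emptyset$, $m_v=1$ of Theorem~\ref{th:crit}. Our weightings of arrows are a fractional form of the cuts used in \cite{HI}. The transfer of gradings along equivalences is due to Rouquier \cite{Ro}, and was studied for tame blocks by Bogdani\'c \cite{Bo}. Symmetric algebras which are not orbit algebras appear in \cite{Kr}, in connection with higher Auslander--Reiten theory.

We do not treat hybrid algebras that violate the standing assumption, and we do not claim a converse of Theorem~\ref{th:stable}. The recognition problem for all tame self-injective algebras is not solved here.

\section{Orbit algebras and gradings}\label{sec:orbit}

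Let $e_1,\dots,e_n$ be a complete set of primitive orthogonal idempotents of $B$. The repetitive category $\widehat B$ of \cite{HW} has objects $e_{m,i}$ with $m\in\ZZ$. We call $m$ the \emph{level} of $e_{m,i}$. The morphism spaces that can be non-zero are
\[
\widehat B(e_{m,i},e_{m,j})=e_jBe_i,\qquad \widehat B(e_{m,i},e_{m+1,j})=D(e_iBe_j).
\]
The Nakayama automorphism $\nu=\nu_{\widehat B}$ raises levels by one. An automorphism is \emph{positive} if it lowers no level, and \emph{strictly positive} if it also raises some level. A group of automorphisms is \emph{admissible} if its action on objects is free with finitely many orbits.

Gradings are $\ZZ$-gradings. The radical of a graded algebra is homogeneous, and there is a complete set of primitive orthogonal idempotents of degree $0$. Two graded modules which are indecomposable and isomorphic as ungraded modules differ by a shift \cite{GG}. We write $X\langle n\rangle$ for $X$ with all degrees raised by $n$.

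\begin{proposition}\label{pr:grading}
Every orbit algebra $A=\widehat B/G$ has a non-negative grading in which $\soc A$ is concentrated in one degree $a>0$.
\end{proposition}

\begin{proof}
The object $\nu x$ is characterized by $D\widehat B(x,-)\cong\widehat B(-,\nu x)$. Hence $G$ commutes with $\nu$ on objects. Call an integer function $h$ on the objects a \emph{height} if $h(\nu x)=h(x)+1$ for all $x$, and $h(y)-h(x)\in\{0,1\}$ whenever $\widehat B(x,y)\neq0$. The level is a height.

Put $\partial h(x,y)=h(y)-h(x)$. As $\widehat B$ is connected, $\partial h$ is determined by its values on the pairs with $\widehat B(x,y)\ne0$. These pairs form finitely many $\nu$-orbits, so there are only finitely many functions $\partial h$. They are permuted by $G$. Let $a$ be their number and $\delta$ their sum.

Then $\delta$ is $G$-invariant and satisfies $\delta(x,z)=\delta(x,y)+\delta(y,z)$. Moreover, $\delta(x,y)\geq0$ if $\widehat B(x,y)\neq0$. Placing $\widehat B(x,y)$ in degree $\delta(x,y)$ therefore induces a non-negative grading of $A$. The socle of $A$ comes from the spaces $\widehat B(x,\nu x)$, and $\delta(x,\nu x)=a$.
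\end{proof}

For a graded algebra $\Lambda$, let $\widetilde\Lambda$ be the category with objects $(i,n)$, $n\in\ZZ$, and
\[
\widetilde\Lambda\big((i,n),(j,n')\big)=(e_j\Lambda e_i)_{n'-n}.
\]
Let $\sigma$ be the automorphism $(i,n)\mapsto(i,n+1)$, and put $\Lambda^{(s)}=\widetilde\Lambda/(\sigma^s)$ for $s\ge1$. This algebra need not be connected. Its modules are the $\ZZ/s$-graded $\Lambda$-modules, and $\Lambda^{(1)}=\Lambda$. The next statement is a form of a theorem of Chen \cite{C}.

\begin{proposition}\label{pr:beilinson}
Let $\Lambda$ be non-negatively graded, with a symmetrizing form $\lambda$ that vanishes outside one degree $a>0$. Let $B$ be the algebra, possibly disconnected, given by the objects $(i,n)$ of $\widetilde\Lambda$ with $0\le n<a$.
\begin{enumerate}[\upshape (i)]
\item $\widetilde\Lambda\cong\widehat B$, with $\sigma^a$ corresponding to $\nu$. Thus $\Lambda^{(ar)}\cong\widehat B/(\nu^r)$ for all $r\geq1$.
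\item $\Lambda\cong\widehat C/(\varphi)$ for a block $C$ of $B$ and a strictly positive $\varphi$.
\item If $\Lambda_0$ is semisimple, then $B$ is triangular.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\Lambda_n\cong D(\Lambda_{a-n})$, we have $\Lambda_n=0$ for $n>a$. So a non-zero morphism starting in $\sigma^{am}B$ ends in $\sigma^{am}B$ or in $\sigma^{a(m+1)}B$. For objects $x,y$ of $B$, the pairing $(u,v)\mapsto\lambda(uv)$ identifies $\widetilde\Lambda(x,\sigma^ay)$ with $D\widetilde\Lambda(y,x)$. This is an isomorphism of bimodules because $\lambda$ is symmetric, which proves (i).

The components of $\widehat B$ are the categories $\widehat C$ for the blocks $C$ of $B$. As $\Lambda$ is connected, $\sigma$ permutes them transitively. The stabilizer of $\widehat C$ is generated by $\sigma^k$ for a positive divisor $k$ of $a$. This automorphism lowers no level and has $\nu$ as a power, which gives (ii).

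In the situation of (iii), every non-zero radical morphism of $B$ increases $n$.
\end{proof}

\section{Hybrid algebras}\label{sec:hybrid}

Let $Q$ be a finite connected quiver with exactly two arrows starting and two arrows ending at each vertex. Paths are composed from left to right. For an arrow $\alpha$, let $\bar\alpha$ be the other arrow with the same source. Let $f$ be a permutation of the arrows such that $f(\alpha)$ starts where $\alpha$ ends, and put $g(\alpha)=\overline{f(\alpha)}$. The $g$-orbits are the vertices of the associated Brauer graph, and the $f$-orbits are its faces. A vertex lies on a face if the two orbits meet.

Let $V$ be the set of $g$-orbits. For $v\in V$ choose $c_v\in K^*$ and a positive integer $m_v$ with $m_v|v|\geq4$. For $\alpha\in v$ put $c_\alpha=c_v$ and $N_\alpha=m_v|v|$. Finally, choose a set $\cT$ of $f$-orbits of length $1$ or $3$. Their arrows are called \emph{distinguished}.

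The paths
\[
p(\alpha,j)=\alpha\,g(\alpha)\cdots g^{j-1}(\alpha),\qquad 1\le j\le N_\alpha-1,
\]
will be called \emph{monomials}. The longest one starting with $\alpha$ is $q(\alpha)=p(\alpha,N_\alpha-1)$, and it has length at least $3$. If $\alpha$ is distinguished, then $g(f^2(\alpha))=\bar\alpha$, and hence
\begin{equation}\label{eq:last}
g^{N_{\bar\alpha}-1}(\bar\alpha)=f^2(\alpha).
\end{equation}
So $q(\bar\alpha)$ is parallel to $\alpha f(\alpha)$. Since $g(f(\alpha))\ne f^2(\alpha)$, the last arrow of $q(\bar\alpha)$ is not $f(\alpha)$.

We define the hybrid algebra $H$ of \cite{ESh} through its monomial basis. This basis consists of the monomials and of elements $e_i,\omega_i$ for the vertices $i$ of $Q$. The $e_i$ act as the usual vertex idempotents. The element $\omega_i=e_i\omega_ie_i$ annihilates all monomials and all $\omega_j$ on both sides. The only non-zero products of two monomials are
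\begin{align}
p(\alpha,j)\,p(g^j(\alpha),k)&=p(\alpha,j+k)&&\text{if }j+k<N_\alpha,\label{eq:m1}\\
p(\alpha,j)\,p(g^j(\alpha),k)&=c_\alpha^{-1}\omega_{i}&&\text{if }j+k=N_\alpha\text{ and $\alpha$ starts at $i$},\label{eq:m2}\\
\alpha\,f(\alpha)&=c_{\bar\alpha}\,q(\bar\alpha)&&\text{if $\alpha$ is distinguished.}\label{eq:m3}
\end{align}
Let $\lambda\colon H\to K$ be the sum of the coefficients of the $\omega_i$. The two lemmas below are known for $H$ from \cite{ESh}. We include proofs, as we need arbitrary fields and coverings.

\begin{lemma}
$H$ is an associative algebra with symmetrizing form $\lambda$. Its socle is spanned by the $\omega_i$.
\end{lemma}

\begin{proof}
Write $xy=x\circ y+x*y$, where $*$ is the contribution of \eqref{eq:m3}. Then $\circ$ is the associative multiplication of a Brauer graph algebra. The operation $*$ is non-zero only on pairs of arrows, and no product of two monomials is a non-zero multiple of an arrow. So we have to check $(x*y)\circ z=x\circ(y*z)$ for monomials $x,y,z$.

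By \eqref{eq:last} and the equality $g(\alpha)=\overline{f(\alpha)}$, each side vanishes unless $(x,y,z)=(\alpha,f(\alpha),f^2(\alpha))$ with $\alpha$ distinguished. In that case both sides equal $\omega_i$, where $i$ is the source of $\alpha$.

Finally, $\lambda(xy)=\lambda(x\circ y)$. This form pairs $e_i$ with $\omega_i$ and $p(\alpha,j)$ with $p(g^j(\alpha),N_\alpha-j)$. It is symmetric and non-degenerate, and the orthogonal space of the radical is spanned by the $\omega_i$.
\end{proof}

A \emph{weighting of degree $a$} is a rational function $d$ on the arrows such that
\begin{enumerate}[(W1)]
\item $m_v\sum_{\alpha\in v}d(\alpha)=a$ for all $v\in V$;
\item $d(\alpha)+d(f(\alpha))+d(f^2(\alpha))=a$ for all distinguished $\alpha$.
\end{enumerate}
We extend $d$ additively to paths. By \eqref{eq:last}, these conditions are equivalent to
\begin{equation}\label{eq:w}
d(q(\alpha))+d(g^{N_\alpha-1}(\alpha))=a,\qquad d(\alpha)+d(f(\alpha))=d(q(\bar\alpha)),
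\end{equation}
the first for all $\alpha$ and the second for distinguished $\alpha$. An integral weighting thus defines a grading of $H$ with all $\omega_i$ in degree $a$.

For such a grading, the self-injective algebra $H^{(s)}$ has the following description. Its quiver is an $s$-fold covering of $Q$. The maps $f$, $g$, $\alpha\mapsto\bar\alpha$, the numbers $N_\alpha$, $c_\alpha$, and the notion of a distinguished arrow all lift to it. A basis of $H^{(s)}$ is formed by the lifts of the basis elements of $H$, and \eqref{eq:m1}--\eqref{eq:m3} remain valid. The lifts of the $\omega_i$ span the socle, although they need not be cycles. The zero weighting and $s=1$ give $H$ itself.

\begin{lemma}\label{le:tame}
If $K$ is algebraically closed, then $H^{(s)}$ is tame.
\end{lemma}

\begin{proof}
Let $L$ be a common multiple of the $N_\alpha$. For $z\in K^*$, multiply $p(\alpha,j)$ by $z^{-jL/N_\alpha}$ and $\omega_i$ by $z^{-L}$. In the new basis, \eqref{eq:m1} and \eqref{eq:m2} are unchanged. The right side of \eqref{eq:m3} is multiplied by $z^e$, where
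\[
e=L\big(1-1/N_\alpha-1/N_{f(\alpha)}-1/N_{\bar\alpha}\big)>0.
\]
Letting $z$ tend to $0$, we see that $H^{(s)}$ degenerates to a special biserial algebra. Such algebras are tame \cite{WW}, and an algebra with a tame degeneration is tame \cite{Ge}.
\end{proof}

\section{Proof of the necessity part of Theorem~\ref{th:crit}}\label{sec:nec}

A grading of $H/\soc H$ need not make the given arrows homogeneous. We have to show that it still produces a weighting.

Fix an integral weighting of $H$ and an integer $s\geq1$. Put
\[
R=H^{(s)}/\soc H^{(s)},\qquad J=\rad R,\qquad Z=\{x\in J\mid xJ=0\}.
\]
Up to Proposition~\ref{pr:weights}, arrows and monomials are those of $H^{(s)}$. By the multiplication rules, the monomials of length at least $k$ form a basis of $J^k$.

\begin{lemma}\label{le:Z}
The monomials $q(\alpha)$ form a basis of $Z$, and $JZ=0$.
\end{lemma}

\begin{proof}
Clearly $q(\alpha)J=0=Jq(\alpha)$. Suppose that $x\in J$ involves some $p(\alpha,j)$ with $j\le N_\alpha-2$, and choose one with $j$ minimal. Then $p(\alpha,j+1)$ occurs in $x\,g^j(\alpha)$, unless it is cancelled by a product \eqref{eq:m3}. Such a product requires an arrow in $x$, so $j=1$. But then $p(\alpha,j+1)$ has length $2$, while the right side of \eqref{eq:m3} has length at least $3$. Hence $x\notin Z$.
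\end{proof}

A \emph{representative} of an arrow $\alpha\colon i\to j$ is an element of $\alpha+e_iJ^2e_j$.

\begin{lemma}\label{le:product}
Let $\alpha$ be distinguished, and let $x$ and $y$ be representatives of $\alpha$ and $\beta=f(\alpha)$. Then $xy\in J^k\setminus J^{k+1}$ for some $k\geq3$. Each monomial of length $k$ occurring in $xy$ begins with $\alpha$, or ends with $\beta$, or equals $q(\bar\alpha)$.
\end{lemma}

\begin{proof}
Let $\alpha\colon i\to j$ and $\beta\colon j\to l$. The two arrows ending at $j$ are $\alpha$ and $g^{-1}(\beta)$. Let $I$ be the span of the monomials of length at least $2$ ending with $g^{-1}(\beta)$. Let $I'$ be the span of those of length at least $2$ beginning with $\bar\beta=g(\alpha)$. Then $I$ is a left ideal, $I'$ is a right ideal, and $II'=0$.

Sorting the monomials of $x$ by their last arrow, we get $x=u\alpha+x_1$ with $u\in e_i+e_iJe_i$ and $x_1\in e_iI$. As $u$ is invertible in $e_iRe_i$, this gives $x=u(\alpha+x')$ with $x'\in e_iI$. Dually, $y=(\beta+y')u'$ with $y'\in I'e_l$ and $u'\in e_l+e_lJe_l$. Therefore
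\[
xy=u\,\big(c_{\bar\alpha}q(\bar\alpha)+\alpha y'+x'\beta\big)\,u'.
\]
The monomials of $\alpha y'$ begin with $\alpha$, and those of $x'\beta$ end with $\beta$. The monomial $q(\bar\alpha)$ does neither. So the middle factor is a non-zero element of $J^3$. Multiplication by $u$ and $u'$ does not change its terms of least length.
\end{proof}

Now let $A$ be a graded self-injective algebra with $\soc A$ concentrated in degree $a$, and suppose that $A/\soc A\cong R$. After adjusting the isomorphism by an inner automorphism, we may identify these algebras so that all $e_i$ have degree $0$. The word ``homogeneous'' will refer to the grading of $R$ obtained from $A$.

\begin{lemma}\label{le:lines}
The class of every arrow in $J/J^2$ is homogeneous.
\end{lemma}

\begin{proof}
Let $\alpha\colon i\to j$. If $\bar\alpha$ does not end at $j$, then $\alpha$ spans the homogeneous space $e_i(J/J^2)e_j$.

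Otherwise, the arrows starting at $j$ are $g(\alpha)=f(\bar\alpha)$ and $g(\bar\alpha)=f(\alpha)$. Left multiplication by $b\alpha+b'\bar\alpha$ defines a map $e_j(J/J^2)\to J^2/J^3$. It sends these two arrows to $b\,p(\alpha,2)$ and $b'p(\bar\alpha,2)$. So it fails to be injective exactly when $bb'=0$, and this remains true over an algebraic closure $\overline K$.

The grading gives an action of $\overline K^*$ on $R\otimes_K\overline K$ by automorphisms fixing the $e_i$. This action permutes the lines spanned by $\alpha$ and $\bar\alpha$ modulo $J^2$. Since $\overline K^*$ is divisible, it preserves each line. Hence both lines are homogeneous.
\end{proof}

Let $d(\alpha)$ be the degree of the class of $\alpha$. A monomial $p$ of length $k$ then has a homogeneous class in $J^k/J^{k+1}$, of degree $d(p)$.

\begin{lemma}\label{le:vertex}
For every arrow $\alpha$ we have $d(q(\alpha))+d(g^{N_\alpha-1}(\alpha))=a$.
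\end{lemma}

\begin{proof}
Put $\alpha^+=g^{N_\alpha-1}(\alpha)$. The map $\alpha\mapsto\alpha^+$ is a permutation of the arrows. Since $\soc A$ annihilates $\rad A$ on both sides, multiplication in $A$ induces a graded bilinear map
\[
\mu\colon Z\times J/J^2\longrightarrow\soc A.
\]
If $\mu(z,-)=0$, then a lift of $z$ lies in $\soc A$, and so $z=0$.

Write $q(\alpha)=p\delta$ with $\delta$ an arrow. Here $p\in J^2$, because $N_\alpha\geq4$. For an arrow $\beta\neq\alpha^+=g(\delta)$, the product $\delta\beta$ is zero or is given by \eqref{eq:m3}, so it lies in $Z$. As $JZ=0$, any lift of $\delta\beta$ to $A$ is annihilated by $\rad^2A$. Hence $\mu(q(\alpha),\beta)=0$ for all $\beta\ne\alpha^+$, and consequently $\mu(q(\alpha),\alpha^+)\neq0$.

By Lemma~\ref{le:Z}, it follows that
\[
Kq(\alpha)=\{z\in Z\mid\mu(z,\beta)=0\text{ for all arrows }\beta\neq\alpha^+\}.
\]
This space is homogeneous by Lemma~\ref{le:lines}. So $q(\alpha)$ is homogeneous, necessarily of degree $d(q(\alpha))$. The non-zero element $\mu(q(\alpha),\alpha^+)$ has degree $a$, and the claim follows.
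\end{proof}

\begin{lemma}\label{le:triangle}
For every distinguished arrow $\alpha$ we have $d(\alpha)+d(f(\alpha))=d(q(\bar\alpha))$.
\end{lemma}

\begin{proof}
Put $\beta=f(\alpha)$. Among all pairs $(x,y)$ of homogeneous representatives of $\alpha$ and $\beta$, choose one with $xy\in J^k$ for the largest possible $k$. This is possible by Lemma~\ref{le:product}, and $k\geq3$. The elements $x$ and $y$ are chosen independently, even if $\alpha=\beta$. Every monomial $p$ of length $k$ occurring in $xy$ satisfies $d(p)=d(\alpha)+d(\beta)$. So it suffices to show that $q(\bar\alpha)$ is one of them.

Suppose it is not. By Lemma~\ref{le:product}, each of these monomials has the form $\alpha p'$ with $d(p')=d(\beta)$, or the form $p'\beta$ with $d(p')=d(\alpha)$. Lift the classes of the $p'$ homogeneously. We obtain elements $x_1,y_1\in J^{k-1}$, with the same end points and degrees as $x$ and $y$, such that
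\[
xy\equiv xy_1+x_1y\pmod{J^{k+1}}.
\]
Since $k\geq3$, the elements $x-x_1$ and $y-y_1$ are again homogeneous representatives, and $x_1y_1\in J^{2k-2}\subseteq J^{k+1}$. Thus $(x-x_1)(y-y_1)\in J^{k+1}$, contrary to the choice of $k$.
\end{proof}

\begin{proposition}\label{pr:weights}
If some $H^{(s)}$ is socle equivalent to an orbit algebra, then \eqref{eq:hall} holds for all $\cU\subseteq\cT$.
\end{proposition}

\begin{proof}
Grade the orbit algebra as in Proposition~\ref{pr:grading}. By Lemmas \ref{le:vertex} and \ref{le:triangle}, we obtain a non-negative function $d$ on the arrows of $H^{(s)}$ satisfying \eqref{eq:w}, with $a>0$. Assign to each arrow of $Q$ the mean value of $d$ on its $s$ lifts. Averaging \eqref{eq:w} shows that this is a non-negative weighting $d'$ of $H$ of degree $a$. By (W2) and (W1),
\[
a\sum_{t\in\cU}\frac{|t|}3=\sum_{t\in\cU}\sum_{\alpha\in t}d'(\alpha)
\le\sum_{v\in V(\cU)}\sum_{\alpha\in v}d'(\alpha)=a\sum_{v\in V(\cU)}\frac1{m_v}.\qedhere
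\]
\end{proof}

The case $s=1$ shows that (i) implies (iii) in Theorem~\ref{th:crit}.

\section{Proof of the sufficiency part of Theorem~\ref{th:crit}}

Clearly (ii) implies (i). To show that (iii) implies (ii), we construct a weighting.

\begin{proposition}\label{pr:marriage}
If \eqref{eq:hall} holds for all $\cU$, then $H$ has a non-negative integral weighting of some degree $a>0$. If \eqref{eq:hall} is strict for all non-empty $\cU$, the weighting can be chosen positive. If all $m_v=1$ and all $|t|=3$, there is a non-negative integral weighting of degree $1$.
\end{proposition}

\begin{proof}
Let $\varepsilon$ be a small positive rational number for the second statement, and let $\varepsilon=0$ otherwise. Put
\[
s_v=\frac1{m_v}-\varepsilon|v|\quad(v\in V),\qquad r_t=\Big(\frac13-\varepsilon\Big)|t|\quad(t\in\cT).
\]
These numbers are positive, and for all $\cU\subseteq\cT$ we have
\begin{equation}\label{eq:hall2}
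\sum_{t\in\cU}r_t\le\sum_{v\in V(\cU)}s_v.
\end{equation}
Let $t_0$ be the set of all non-distinguished arrows, and put $r_{t_0}=\sum_{v\in V}s_v-\sum_{t\in\cT}r_t\geq0$. For $\cU\subseteq\cT\cup\{t_0\}$, let $V(\cU)$ again be the set of $g$-orbits that meet a member of $\cU$.

We claim that \eqref{eq:hall2} also holds when $t_0\in\cU$. The $g$-orbits outside $V(\cU)$ are then contained in the union of the members of $\cT\setminus\cU$. Since $m_v|v|\ge4$, we have $s_v\le(\frac13-\varepsilon)|v|$. Hence $\sum_{v\notin V(\cU)}s_v\le\sum_{t\in\cT\setminus\cU}r_t$. Subtracting both sides from the common total proves the claim.

Let $a$ be the least common denominator of $\varepsilon$ and all $s_v$ and $r_t$. Form a bipartite graph with $ar_t$ copies of each $t\in\cT\cup\{t_0\}$ and $as_v$ copies of each $v\in V$. Join copies of $t$ and $v$ whenever $t\cap v\neq\emptyset$. The two sides have the same size. By \eqref{eq:hall2} and Hall's marriage theorem, there is a perfect matching.

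For each matched pair choose an arrow in $t\cap v$. Let $d(\alpha)$ be $a\varepsilon$ plus the number of times that $\alpha$ is chosen. The sum of $d$ over $v$ is $a/m_v$, and its sum over $t\in\cT$ is $a|t|/3$. So $d$ is a weighting of degree $a$, and it is positive if $\varepsilon>0$. In the case of the last statement we have $a=1$.
\end{proof}

Apply Proposition~\ref{pr:beilinson} to the grading defined by this weighting. This gives (ii). A positive weighting has $H_0$ semisimple, and so gives a triangular algebra. For $a=1$ we get $H\cong\widehat B/(\nu)$, the trivial extension of $B$. Conversely, every trivial extension is an orbit algebra. This completes the proof of Theorem~\ref{th:crit}.

\section{Proof of Theorem~\ref{th:main}}

Let $Q$ have vertices $1,2,3,4$ and the following arrows, with the indicated weights $d$.
\[
\begin{array}{c|cccccccc}
\text{arrow}&\alpha&\alpha'&\beta&\beta'&\gamma&\delta&\epsilon&\eta\\ \hline
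\text{source}&1&2&2&3&3&1&4&4\\
\text{target}&2&1&3&2&1&4&3&4\\
d&-1&31&104&1&107&-41&4&42
\end{array}
\]
Put $f=(\alpha\ \beta\ \gamma)(\alpha'\ \delta\ \eta\ \epsilon\ \beta')$. Then
\[
g=(\alpha\ \alpha')(\beta\ \beta')(\gamma\ \delta\ \epsilon)(\eta).
\]
Give these four $g$-orbits the multiplicities $7,2,3,5$, in this order. The numbers $m_v|v|$ are $14,4,9,5$. Take all $c_v=1$, and let $\cT$ consist of the single orbit $(\alpha\ \beta\ \gamma)$. Let $H$ be the resulting hybrid algebra.

The sums of $d$ over the $g$-orbits are $30,105,70,42$, and $d(\alpha)+d(\beta)+d(\gamma)=210$. So $d$ is a weighting of degree $210$, and we grade $H$ by it. The four orbit sums have greatest common divisor $1$, so every $H^{(s)}$ is connected. Since
\[
\frac17+\frac12+\frac13=\frac{41}{42}<1,
\]
Proposition~\ref{pr:weights} shows that no $H^{(s)}$ is socle equivalent to an orbit algebra.

Let $P_i=e_iH$. Consider the graded complex
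\[
T_1=\Big(P_2\langle-1\rangle\oplus P_4\langle-41\rangle\xrightarrow{\ (\alpha,\ \delta)\ }P_1\Big),
\]
placed in cohomological degrees $0$ and $1$. Put $T=T_1\oplus P_2\oplus P_3\oplus P_4$. This is a two-term complex of the kind introduced by Okuyama and Rickard. It corresponds to a flip of the edge $1$, as in \cite{Ka,De}. Morphisms below are taken in the homotopy category and are graded by internal degree.

\begin{lemma}\label{le:tilting}
$T$ is a tilting complex. The algebra $H'=\End(T)$ is non-negatively graded with $H'_0=K^4$, and it has a symmetrizing form that vanishes outside degree $210$.
\end{lemma}

\begin{proof}
For bounded complexes $X,Y$ of graded projective $H$-modules, the alternating trace defined by $\lambda$ gives a perfect symmetric pairing
\begin{equation}\label{eq:dual}
\Hom(X,Y)_n\times\Hom(Y,X)_{210-n}\longrightarrow K.
\end{equation}
For $X=Y=T$ this provides the required form.

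The image of $(\alpha,\delta)$ is $\rad P_1$. Hence every map $P_i\to P_1$ with $i\ne1$ factors through $(\alpha,\delta)$, and so $\Hom(T,T[1])=0$. By \eqref{eq:dual}, also $\Hom(T,T[-1])=0$. The summands of $T$ generate all $P_i$, so $T$ is a tilting complex.

It remains to compute degrees. A monomial which neither starts nor ends at $1$ is a concatenation of the paths $\alpha'\alpha$, $\gamma\delta$, $\beta$, $\beta'$, $\epsilon$, $\eta$. All of these have positive degree. So for $i,j\neq1$, the space $\Hom(P_i,P_j)$ lies in positive degrees, apart from the scalar multiples of the identity when $i=j$.

Let $M$ be the kernel of $(\alpha,\delta)$, and put $h_i=\sum_n\dim(Me_i)_n\,z^n$. Left multiplication by $\alpha$ maps $e_2$ and the monomials starting with $\alpha'$ bijectively to the monomials starting with $\alpha$ and $\omega_1$. Likewise, $\delta$ maps $e_4$ and the monomials starting with $\epsilon$ bijectively to the monomials starting with $\delta$ and $\omega_1$. The remaining basis elements of $P_2$ and $P_4$ are
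\[
\beta,\ \beta\beta',\ \beta\beta'\beta,\ \omega_2\qquad\text{and}\qquad\eta,\ \eta^2,\ \eta^3,\ \eta^4,\ \omega_4.
\]
We count dimensions, taking into account the shifts and the fact that $\omega_1$ is reached twice. This gives
\begin{gather*}
h_1=z^{210},\qquad h_2=z^{104}+z^{209},\qquad h_3=z^{103}+z^{208},\\
h_4=z+z^{43}+z^{85}+z^{127}+z^{169}.
\end{gather*}
For $i\neq1$, the space $\Hom(P_i,T_1)=Me_i$ therefore lies in degrees between $1$ and $209$. By \eqref{eq:dual}, so does $\Hom(T_1,P_i)$.

Finally, $\Hom(T_1,T_1[n])=0$ for $n\ne0$, so the Hilbert series of $\End(T_1)$ is a graded Euler characteristic. The cohomology of $T_1$ consists of $M$ and the simple top of $P_1$. Hence this series equals
\[
z\,h_2+z^{41}h_4-(h_1-1)=1+z^{42}+z^{84}+z^{105}+z^{126}+z^{168}+z^{210}.
\]
Thus $H'$ has no negative degrees, and $H'_0$ is spanned by the identities of the four summands.
\end{proof}

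Let $B$ be the triangular algebra attached to $H'$ by Proposition~\ref{pr:beilinson}, with $a=210$. For $s\geq1$, regard $\bigoplus_{n=0}^{s-1}T\langle n\rangle$ as a complex of $\ZZ/s$-graded $H$-modules. By Lemma~\ref{le:tilting}, it has no non-zero morphisms to its non-trivial cohomological shifts. Its summands generate all $P_i\langle n\rangle$, and its endomorphism algebra is $H'^{(s)}$. By Rickard's theorem \cite{RM}, the algebras $H^{(s)}$ and $H'^{(s)}$ are derived equivalent.

In particular, $H'^{(210)}\cong\widehat B/(\nu)$ is connected, and therefore so is $B$. Taking $s=1$, we see that $H$ is derived equivalent to $H'\cong\widehat B/(\sigma)$, which proves (i). Taking $s=210r$ and $A_r=H^{(210r)}$ proves (ii). Tameness follows from Lemma~\ref{le:tame}. \qed

\section{Proof of Theorem~\ref{th:stable}}

Let $H$ be a hybrid algebra which is stably equivalent of Morita type to an orbit algebra $A$. Grade $A$ as in Proposition~\ref{pr:grading}, with socle in degree $a>0$. Rouquier \cite[Section~5]{Ro} proved that, over an algebraically closed field, gradings of self-injective algebras transfer along stable equivalences of Morita type. Thus $H$ has a grading for which there is a triangle equivalence $F$ from the graded stable category of $H$ to that of $A$, commuting with the shifts $\langle n\rangle$.

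The bimodules $H$ and $D(H)$ are indecomposable and isomorphic. Hence $D(H)\cong H\langle-b\rangle$ as graded bimodules for some $b$, and $\soc H$ lies in degree $b$. The Serre functors of the two graded stable categories are $\Omega(-)\langle-b\rangle$ and $\Omega(-\otimes_AD(A))$. The functor $-\otimes_AD(A)$ takes a simple module in degree $0$ to a simple module in degree $-a$. Since $F$ commutes with Serre functors, $b=a$.

Apply Lemmas \ref{le:lines}--\ref{le:triangle} to this grading of $H$, with $s=1$. We obtain a weighting $d$ of degree $a$ such that the class of each arrow $\alpha$ in $\rad H/\rad^2H$ is homogeneous of degree $d(\alpha)$. By (W1) and (W2),
\[
\sum_{\alpha\text{ not distinguished}}d(\alpha)=a\Big(\sum_{v\in V}\frac1{m_v}-\sum_{t\in\cT}\frac{|t|}3\Big).
\]
Suppose that this number is negative. Then some $f$-orbit outside $\cT$, say of length $l$, has total weight $w<0$. Let $\alpha\colon i\to j$ be an arrow in it.

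The kernel of left multiplication by $\alpha$ on $e_jH$ is $f(\alpha)H$, and the same holds along the whole orbit. So the left multiplications by $\alpha,f(\alpha),f^2(\alpha),\dots$ form a minimal projective resolution of the ungraded module $X=e_iH/\alpha H$.

Let $S=H/\rad H$, and let $(\xi_\beta)$ be the basis of $\Ext^1_H(S,S)=D(\rad H/\rad^2H)$ dual to the arrows. Each $\Ext_H^k(X,S)$ is one-dimensional, and the Yoneda product with $\xi_{f^k(\alpha)}$ maps it onto $\Ext_H^{k+1}(X,S)$. Hence, for every $n\geq1$, the product of the classes $\xi_{f^k(\alpha)}$ with $0\le k<ln$ is non-zero.

These classes are homogeneous. Their product is therefore a non-zero graded stable morphism $\Omega^{ln}S\to S\langle nw\rangle$. Applying $F$, we obtain non-zero morphisms
\[
\Omega^{ln}F(S)\longrightarrow F(S)\langle nw\rangle\qquad(n\geq1).
\]
Since $A$ is non-negatively graded, the degrees occurring in the syzygies of $F(S)$ have a common lower bound. The degrees of $F(S)\langle nw\rangle$ tend to $-\infty$. This contradiction proves the inequality.

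If all arrows are distinguished and $N$ is their number, then
\[
\sum_{t\in\cT}\frac{|t|}{3}=\frac N3>\frac N4\geq\sum_{v\in V}\frac1{m_v}.
\]
This gives the last assertion. \qed

\end{document}
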